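\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\LIS}{\mathsf L}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\Lambda^{\uparrow}}

\begin{document}

\title[Unique limit surfaces and nonconvex limit shapes]{Unique limit surfaces and nonconvex limit shapes for locally uniform random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the permutation formed by $n$ independent points from a density on the plane. Sj\"ostrand proved that the height function of a largest union of $\lfloor r\sqrt n\rfloor$ decreasing subsequences is close to the set of maximizers of a certain functional. We show that there is a single limit surface, namely the least maximizer. The convergence is uniform if the density is uniformly continuous on a Lipschitz domain. For an arbitrary density it holds once $o(n)$ points have been discarded, and this cannot be avoided even for the uniform distribution on an open set. We also prove that the Robinson--Schensted limit shape exists at every point and that its slope obeys sharp two-sided bounds. Sj\"ostrand's conjecture that this shape is convex is false. It fails for the uniform distribution on four rectangles, and for an open dense set of densities. In fact, every strictly decreasing polygonal arc is a translate of a piece of a limit shape.
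\end{abstract}

\maketitle

\section{Introduction}

The relative order of $n$ independent points from a density $\rho$ on the plane defines a \emph{locally uniform} random permutation. Let $P$ be a largest set of these points that is a union of $\lfloor r\sqrt n\rfloor$ decreasing sets, and let $\kappa_P(z)$ be the size of the longest increasing subset of $P$ to the south-west of $z$. The level lines of $\kappa_P$ show where the decreasing sets lie.

Sj\"ostrand \cite{Sj} proved that $\#P/n$ tends to the maximum of a functional, and that $\kappa_P/\sqrt n$ is close to \emph{some} maximizer. There can be many maximizers, already for uniform permutations. Does $\kappa_P/\sqrt n$ converge, and if so, to which of them? He also obtained a limit shape for the associated Young diagram, at those $r$ where the maximum is differentiable, and conjectured that it is always convex. Does the shape exist at every $r$, and is it convex? This paper answers these questions.

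\section{Background and significance}

\subsection{Earlier work}
For uniform permutations, the limit shape is due to Logan and Shepp \cite{LS} and Vershik and Kerov \cite{VK}, and the longest increasing subsequence has length about $2\sqrt n$ \cite{VK}. For regular densities, Deuschel and Zeitouni \cite{DZ} described the longest increasing subsequence by a variational problem. Calder, Esedo\=glu and Hero \cite{CEH} showed that the height function of the \emph{whole} sample converges to the solution of a Hamilton--Jacobi equation. Dubach \cite{Du} showed that unbounded densities can produce much longer increasing subsequences. The survey \cite{BFW} places these results in the theory of permutons.

The closest work is \cite{Sj}. Assuming strict concavity of a function $\Phi$ in the functional, it shows that the gradient of a maximizer is unique on a part of the domain. Assuming a formula for $\Phi$, it finds the limit surface of a uniform permutation outside two corners of the square.

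\subsection{Novelty}
We identify the limit surface everywhere, for every density, and we determine the asymptotic density of the points of $P$. We remove the differentiability hypothesis from the limit shape theorem. We disprove the convexity conjecture \cite[Conjecture~14.1]{Sj} and replace it by sharp inequalities that always hold.

\subsection{Borrowed ideas}
We use the variational principle of \cite{Sj} throughout. As a tool we need the formula for $\Phi$ conjectured there, so we include a short proof of it. That proof uses a stationary rectangular tableau, like the carriers of the randomized box-ball system \cite{KL,KLO}, in the spirit of the stationary proof of the constant $2$ in \cite{AD}. In Section~\ref{sec:unif}, the subsolution inequality follows Calder's method \cite{Ca}, and the inward shift at the boundary is a standard device from \cite{So}.

\section{Terminology and results}

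\subsection{Probabilistic setting}
Let $Q=(0,1)^2$. A \emph{density} is a nonnegative function $\rho$ on $Q$ with mass $N=\int\rho\in(0,\infty)$. Any density on the plane can be moved to $Q$ by increasing changes of the two coordinates, which do not affect the permutation.

Let $\sigma_\gamma$ be a Poisson process with intensity $\gamma\rho$. Let $\tau_\gamma$ be any point process, with no repeated $x$- or $y$-coordinate, such that $\#(\sigma_\gamma\triangle\tau_\gamma)=o(\gamma)$. A sample of $\lfloor N\gamma\rfloor$ independent points from $\rho/N$ is an example. Limits of random quantities are in probability as $\gamma\to\infty$, and \emph{a.a.s.}\ means with probability tending to one.

A set is \emph{$k$-decreasing} if it is a union of $k$ decreasing sets. This is equivalent to $\LIS(P)\le k$, where $\LIS(P)$ is the largest size of an increasing subset of $P$. We put
\[
\kappa_P(x,y)=\LIS\bigl(P\cap((-\infty,x]\times(-\infty,y])\bigr).
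\]
Let $\Lambda_k$ and $\up_k$ be the largest sizes of a union of $k$ decreasing and of $k$ increasing subsets, respectively. By Greene's theorem \cite{Gr}, they count the boxes in the first $k$ columns and in the first $k$ rows of the Robinson--Schensted diagram. Its column lengths are denoted by $\lambda_1\ge\lambda_2\ge\dotsb$.

Unless stated otherwise, $k=\lfloor r\sqrt\gamma\rfloor$ with $r\ge0$ fixed. We call $k$-decreasing sets $P_\gamma\subseteq\tau_\gamma$ \emph{nearly maximal} if $\#P_\gamma=\Lambda_k(\tau_\gamma)-o(\gamma)$.

\subsection{The variational principle}
Let $\U_r$ be the set of functions $Q\to[0,r]$ that are nondecreasing in both variables. Such functions are differentiable almost everywhere, and $\|\cdot\|$ denotes their $L^1(Q)$ norm. The following theorem collects what we need from \cite{Sj}, whose numbering we take from the arXiv version of March 2023.

\begin{theo}[Sj\"ostrand]\label{th:S}
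There is a continuous, nondecreasing, concave function $\Phi:[0,\infty)\to[0,1]$ such that the following holds with
\[
F_\rho(u)=\int_{\{\rho>0\}}\rho\,\Phi\Bigl(\sqrt{2u_xu_y/\rho}\Bigr),\qquad F(r)=\sup_{u\in\U_r}F_\rho(u).
\]
\begin{enumerate}
\item[(S1)] $\U_r$ is compact in $L^1(Q)$ and $F_\rho$ is upper semicontinuous. The function $F$ is continuous, concave and nondecreasing, with $F(0)=0$ and limit $N$.
\item[(S2)] $\Lambda_k(\tau_\gamma)/\gamma\to F(r)$. If $r>0$ and $F'(r)$ exists, then $\lambda_{k+1}/\sqrt\gamma\to F'(r)$.
\item[(S3)] For $u\in\U_r$, a Borel set $A$ and $\eps>0$, there is a $\delta>0$ such that a.a.s.\ every $P\subseteq\tau_\gamma$ with $\|\kappa_P/\sqrt\gamma-u\|<\delta$ satisfies $\#(P\cap A)<\gamma(F_{\rho1_A}(u)+\eps)$.
\item[(S4)] For $u\in\U_r$ and $\eps>0$, a.a.s.\ there are $w\in\U_r$ and $R\subseteq\tau_\gamma$ with $\|w-u\|<\eps$, $\kappa_R\le w\sqrt\gamma$ and $\#R>\gamma(F_\rho(u)-\eps)$.
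\item[(S5)] For the constant density $c$ on the rectangle
$\Omega_\beta=\{0<x+y<\sqrt2,\ 0<y-x<\beta\sqrt2\}$,
we have $F(r)=c\beta\,\Phi(r/\sqrt c)$.
\end{enumerate}
\end{theo}

Here (S1) is in Propositions 8.1 and 9.2 and Theorem 11.3 of \cite{Sj}, (S2) is Theorem 10.2 and Corollary 10.3, and (S5) is Proposition 5.7. Part (S3) is Lemma 8.2, applied to $\rho1_A$, together with Lemma 6.2. Part (S4) is Lemma 10.1: on the set of points constructed there, $w\sqrt\gamma$ is a positive integer that increases strictly along increasing subsets. These lemmas pass from $\sigma_\gamma$ to $\tau_\gamma$ because counts change by $o(\gamma)$. By monotonicity, the first limit in (S2) is locally uniform in $r$.

\subsection{The least maximizer}
The next formula is \cite[Conjecture 3.5]{Sj}.

\begin{prop}\label{pr:phi}
$\Phi(r)=1-(1-r/\sqrt2)_+^2$.
\end{prop}

Define the \emph{deficit} of $u$ by $\Delta_u=(\sqrt\rho-\sqrt{u_xu_y})_+$. The proposition gives $F_\rho(u)=\int(\rho-\Delta_u^2)$, so
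\begin{equation}\label{eq:E}
E(r):=N-F(r)=\min_{u\in\U_r}\int\Delta_u^2 .
\end{equation}
Let $\M_r$ be the set of maximizers of $F_\rho$ in $\U_r$.

\begin{prop}\label{pr:least}
All $u\in\M_r$ have the same deficit $\Delta$ almost everywhere, and they all agree almost everywhere on $D=\{\Delta>0\}$. There is a $U\in\M_r$ such that $U\le u$ almost everywhere for every $u\in\M_r$.
\end{prop}

\subsection{Main result}

\begin{theo}\label{th:main}
Let $\rho$ be any density, let $r\ge0$, and let $P_\gamma\subseteq\tau_\gamma$ be nearly maximal.
\begin{enumerate}
\item[(a)] For every Borel set $A$, we have $\#(P_\gamma\cap A)/\gamma\to\int_A(\rho-\Delta^2)$.
\item[(b)] $\kappa_{P_\gamma}/\sqrt\gamma\to U$ in $L^1(D)$, and $\|(U-\kappa_{P_\gamma}/\sqrt\gamma)_+\|\to0$.
\item[(c)] There are sets $P'_\gamma\subseteq P_\gamma$ with $\#(P_\gamma\setminus P'_\gamma)=o(\gamma)$ and $\|\kappa_{P'_\gamma}/\sqrt\gamma-U\|\to0$.
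\end{enumerate}
\end{theo}

Thus $D$ is the region where a positive fraction of the points is left out. By (b), no choice of $o(\gamma)$ discarded points gives a surface lower than $U$. For regular densities nothing needs to be discarded.

\begin{theo}\label{th:unif}
Suppose $\rho$ is uniformly continuous on an open set $\Omega\subseteq Q$ with Lipschitz boundary, and vanishes elsewhere. Let $\tau_\gamma$ be either $\sigma_\gamma$ or a sample of $\lfloor N\gamma\rfloor$ independent points. Then $U$ has a version that is H\"older continuous with exponent $1/2$, and for all nearly maximal $P_\gamma$,
\[
\sup_Q\,\bigl|\kappa_{P_\gamma}/\sqrt\gamma-U\bigr|\to0 .
\]
\end{theo}

One would like to have this convergence, at least in $L^1$, for every density. That is false, even for bounded ones.

\begin{prop}\label{pr:wild}
There is an open set $\Omega\subset Q$ such that, for $\rho=1_\Omega$, $r=2$ and maximal $P_\gamma\subseteq\sigma_\gamma$, the functions $\kappa_{P_\gamma}/\sqrt\gamma$ have no limit in $L^1(Q)$.
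\end{prop}

\subsection{Limit shapes}
We call $S=F'$ the \emph{limit shape}. The area under its graph to the right of $r$ is $E(r)$. The area under its graph above the height $S(r)$ is $H(r):=F(r)-rS(r)$.

\begin{theo}\label{th:shape}
For every density, $S(r)$ exists for all $r>0$, and $S$ is locally Lipschitz on $(0,\infty)$. Almost everywhere on $\{S>0\}$,
\begin{equation}\label{eq:slope}
\frac{S(r)^2}{2E(r)}\ \le\ -S'(r)\ \le\ \frac{2H(r)}{r^2}.
\end{equation}
The convergence $\lambda_{\lfloor r\sqrt\gamma\rfloor+1}/\sqrt\gamma\to S(r)$ is uniform on $[\delta,\infty)$ for every $\delta>0$. Under the hypotheses of Theorem~\ref{th:unif} it is uniform on $(0,\infty)$.
\end{theo}

Both inequalities are equalities for the diamond $\Omega_1$. Both would follow from convexity of $S$, but convexity fails.

\begin{theo}\label{th:nonconvex}
\leavevmode
\begin{enumerate}
\item[(a)] There is a constant density on four congruent rectangles whose limit shape is the nonconvex polygonal line through
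\[
(0,24),\quad(3,12),\quad(8,8),\quad(12,3),\quad(24,0).
\]
\item[(b)] The densities with a nonconvex limit shape form an open dense set in the $L^1$ topology. In particular, some of them are smooth and positive.
\item[(c)] If $g$ is a continuous, strictly decreasing, piecewise linear function on a compact interval, then a translate of its graph is contained in the graph of a limit shape.
\end{enumerate}
\end{theo}

Figure~\ref{fig} shows the example in (a). At $r=8$ we have $E=H=40$, and $-S'$ jumps from $4/5$ to $5/4$, which are exactly the two bounds in \eqref{eq:slope}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\draw[lightgray] (0,0) grid (4,4);
\foreach \x/\y/\a in {0.5/1.5/45,1.5/3.5/-45,2.5/0.5/-45,3.5/2.5/45}
 \fill[gray,shift={(\x,\y)},rotate=\a] (-0.4,-0.2) rectangle (0.4,0.2);
\begin{scope}[xshift=6cm]
\draw[->] (0,0)--(4.4,0) node[right]{$r$};
\draw[->] (0,0)--(0,4.3) node[left]{$S$};
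\draw[thick] (0,4)--(0.5,2)--(1.333,1.333)--(2,0.5)--(4,0);
\fill (1.333,1.333) circle(1.5pt) node[above right]{$(8,8)$};
\end{scope}
\end{tikzpicture}
\caption{Four rectangles in the pattern $2413$, and their limit shape.}\label{fig}
\end{figure}

\subsection{Organization of the paper}
Sections~\ref{sec:phi} and~\ref{sec:least} prove Propositions~\ref{pr:phi} and~\ref{pr:least}. Sections~\ref{sec:main}, \ref{sec:unif} and~\ref{sec:shape} prove Theorems~\ref{th:main}, \ref{th:unif} and~\ref{th:shape}. Section~\ref{sec:ex} contains the counterexamples. In Section~\ref{sec:square} we compute $U$ for uniform permutations, and Section~\ref{sec:future} lists open questions.

\section{Evaluation of \texorpdfstring{$\Phi$}{Phi}}\label{sec:phi}

We bound $\Phi$ from above in a strip, and then get the lower bound by duality.

\begin{lemma}\label{lm:carrier}
Let $\sigma$ be a Poisson process of intensity $\gamma$ on $\{0<x<\ell,\ x<y<x+1\}$. For all integers $k,m\ge1$,
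\[
\mathbb E\,\up_k(\sigma)\le\frac{k}{k+m}\,\gamma\ell+km(\ell+1).
\]
\end{lemma}

\begin{proof}
We identify a tableau with its row reading word, and use the standard facts about insertion, jeu de taquin and Knuth equivalence $\equiv$ from \cite{Fu}. The function $\up_k$ on words is invariant under $\equiv$.

Regard $x$ as time. Let $W_t$ be the word of $y$-coordinates of the points with $x>t$, read from left to right. We construct a tableau $T_t$ with $k$ rows of length $m$ and entries in $(t,t+1]$. Call it \emph{uniform} if its entries are $km$ independent uniform numbers in this interval, arranged according to an independent uniform standard tableau. Let $T_0$ be uniform and independent of $\sigma$, and put $V_t=\up_k(T_tW_t)$. The tableau changes at two kinds of times.

\emph{Promotion.} When $t$ reaches the smallest entry, delete that entry, rectify by jeu de taquin, and write $t+1$ in the vacated corner. The deletion lowers $V$ by at most one, rectification preserves $V$, and the new letter cannot lower $V$. The set of entries modulo $1$ is unchanged, and promotion is a bijection on standard tableaux. Hence, between points of $\sigma$, a uniform tableau stays uniform and is promoted $km$ times per unit time on average.

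\emph{Insertion.} At a point $(t,a)$ of $\sigma$, row insert $a$ into the current tableau $T$. This adds a box either to the first row or in row $k+1$. Undo a column insertion from that box. The result is a letter $b$ and a rectangular tableau $T'$ with $Ta\equiv bT'$, and $T'$ becomes the current tableau. For a given set of $km+1$ letters, the pairs $(T,a)$ and the pairs $(b,T')$ are both in bijection with the tableaux of the two enlarged shapes. So if $T$ is uniform and $a$ is independent and uniform in $(t,t+1)$, then $T'$ is uniform. By the hook length formula, the new box is then in the first row with probability
\[
\prod_{h=k}^{k+m-1}\frac h{h+1}=\frac k{k+m}.
\]
In that case $V$ drops by at most one, since only the letter $b$ is lost. In the other case $T'$ consists of the first $k$ rows of the enlarged tableau. Under further row insertions the first $k$ rows evolve without regard to the lower ones, so $V$ does not change.

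Condition on the $x$-coordinates of $\sigma$. By induction, $T_t$ is uniform at every fixed time, and just before each insertion it is uniform and independent of the new letter. The expected total drop of $V$ is therefore at most $km\ell+\gamma\ell k/(k+m)$. Finally, $\up_k(\sigma)\le V_0$ and $V_\ell=km$.
\end{proof}

Let $\check F$ and $\check E=N-\check F$ belong to the mirror image $\check\rho(x,y)=\rho(1-x,y)$.

\begin{lemma}\label{lm:dual}
For $r,s>0$,
\[
E(r)=\max_{t\ge0}\bigl(\check F(t)-rt\bigr),\qquad \check E(s)=\max_{t\ge0}\bigl(F(t)-st\bigr).
\]
\end{lemma}

\begin{proof}
In a Young diagram with $n$ boxes we have $\Lambda_k+\up_l\le n+kl$, with equality for $l=\lambda_k$. Here $\lambda_k\le n/k$, which is a.a.s.\ at most $2N\sqrt\gamma/r$. Divide by $\gamma$ and apply (S2), locally uniformly, to $\rho$ and $\check\rho$. This gives the first formula, and the second follows by symmetry.
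\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:phi}]
Let $\Phi_0$ be the claimed function, and let $0<r<\sqrt2$. Take a Poisson process of intensity $\gamma$ on $\Omega_\beta$, reflect it in the $y$-axis, and shrink it by the factor $\sqrt2$. After a translation it lies in the strip of Lemma~\ref{lm:carrier} with $\ell=(\beta+1)/2$, and has intensity $2\gamma$. Choose $m=\lfloor(\sqrt2-r)\sqrt\gamma\rfloor$. Then (S2), (S5) and Fatou's lemma give
\[
\beta\Phi(r)\le\sqrt2\,r\ell+r(\sqrt2-r)(\ell+1).
\]
Letting $\beta\to\infty$ yields $\Phi(r)\le\sqrt2\,r-r^2/2$. Hence $\Phi\le\Phi_0$ everywhere.

The diamond $\Omega_1$ with density $1$ is its own mirror image. By Lemma~\ref{lm:dual}, for $r>0$,
\[
1-\Phi(r)=\max_{t\ge0}\bigl(\Phi(t)-rt\bigr)\le\max_{t\ge0}\bigl(\Phi_0(t)-rt\bigr)=1-\Phi_0(r).\qedhere
\]
\end{proof}

\section{Existence of a least maximizer}\label{sec:least}

The geometric mean is concave, so for $0\le t\le1$,
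\begin{equation}\label{eq:cvx}
\Delta_{(1-t)u+tw}\le(1-t)\Delta_u+t\Delta_w\quad\text{almost everywhere}.
\end{equation}
Also, two functions that are differentiable almost everywhere have the same gradient almost everywhere on the set where they are equal, as one sees at density points of that set.

\begin{proof}[Proof of Proposition~\ref{pr:least}]
Let $u,w\in\M_r$. If their deficits differed, then \eqref{eq:cvx} and the strict convexity of the square would make $(u+w)/2$ strictly better. So there is a common deficit $\Delta$.

For $M>0$ and $c\in\R$, put $h=M(x+y)+c$ and
\[
\tilde u=\min\{u,\max\{w,h\}\}\in\U_r .
\]
This function equals $h$ on $A_c=\{w<h<u\}$, and equals $u$ or $w$ at every other point. Its deficit is therefore $(\sqrt\rho-M)_+$ on $A_c$ and $\Delta$ elsewhere. Optimality in \eqref{eq:E} gives
\[
\int_{A_c}\Delta^2\le\int_{A_c}(\sqrt\rho-M)_+^2 .
\]
A given point lies in $A_c$ for an interval of values of $c$ of length $(u-w)_+$. Integrating over $c$, we obtain
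\[
\int(u-w)_+\,\Delta^2\le r\int(\sqrt\rho-M)_+^2 .
\]
The right-hand side tends to zero as $M\to\infty$. Thus $u\le w$ almost everywhere on $D$, and by symmetry $u=w$ there.

The function $\min\{u,w\}$ also has deficit $\Delta$, so it lies in $\M_r$. By (S1), $\M_r$ is compact. Choose $U\in\M_r$ with the smallest integral. Then $\min\{U,u\}=U$ almost everywhere for every $u\in\M_r$.
\end{proof}

\section{Convergence for arbitrary densities}\label{sec:main}

We need a Glivenko--Cantelli property of monotone functions. It is classical, but the proof is short.

\begin{lemma}\label{lm:GC}
For every Borel set $A$,
\[
\sup_{f\in\U_r}\Bigl|\frac1\gamma\sum_{z\in\tau_\gamma\cap A}f(z)-\int_Af\rho\Bigr|\to0 .
\]
\end{lemma}

\begin{proof}
Cut $Q$ into $m^2$ equal half-open squares, and let $f^-$ and $f^+$ be the cellwise infimum and supremum of $f$. Along each increasing diagonal of cells, the oscillations of $f$ sum to at most $r$. Hence $\|f^+-f^-\|\le2r/m$, and for every $M>0$,
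\[
\int(f^+-f^-)\rho\le\frac{2rM}m+r\int(\rho-M)_+ .
\]
This bound does not depend on $f$ and can be made arbitrarily small. Now apply the law of large numbers to the intersection of $A$ with each cell.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $f_\gamma=\kappa_{P_\gamma}/\sqrt\gamma\in\U_r$. We first show, by the argument of \cite[Theorem 10.2]{Sj}, that
\begin{equation}\label{eq:dist}
\operatorname{dist}(f_\gamma,\M_r)\to0 .
\end{equation}
The set $K$ of functions in $\U_r$ at distance at least $\eps$ from $\M_r$ is compact. By (S1), $F_\rho\le F(r)-2\eta$ on $K$ for some $\eta>0$. Cover $K$ by finitely many balls from (S3), with $A=Q$ and error $\eta$. Then a.a.s.\ $f_\gamma\in K$ implies $\#P_\gamma<\gamma(F(r)-\eta)$. Since $\#P_\gamma/\gamma\to F(r)$, this proves \eqref{eq:dist}.

\smallskip
(a) Every $u\in\M_r$ satisfies $F_{\rho1_A}(u)=\int_A(\rho-\Delta^2)$. Cover $\M_r$ by finitely many balls from (S3). By \eqref{eq:dist}, a.a.s.
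\[
\#(P_\gamma\cap A)/\gamma<\int_A(\rho-\Delta^2)+\eps .
\]
The same holds for $Q\setminus A$. The two integrals sum to $F(r)$, so both bounds are asymptotically attained.

\smallskip
(b) This follows from \eqref{eq:dist} and Proposition~\ref{pr:least}.

\smallskip
(c) Apply (S4) to $U$, with an error that tends to zero slowly. This gives nearly maximal sets $R_\gamma$ such that $g_\gamma=\kappa_{R_\gamma}/\sqrt\gamma$ satisfies $\|(g_\gamma-U)_+\|\to0$. By (b) for $R_\gamma$, we get $\|g_\gamma-U\|\to0$. Fix $\eps>0$ and put
\[
P'_\gamma=\{z\in P_\gamma:\ z\in R_\gamma\ \text{ or }\ f_\gamma(z)\le g_\gamma(z)+\eps\}.
\]
We claim that
\begin{equation}\label{eq:prune}
\kappa_{P'_\gamma}\le\kappa_{R_\gamma}+\eps\sqrt\gamma .
\end{equation}
Let $z_1<\dots<z_m$ be an increasing subset of $P'_\gamma$. If it lies in $R_\gamma$, then $m\le\kappa_{R_\gamma}(z_m)$. Otherwise, let $z_j$ be its last point outside $R_\gamma$. Then
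\[
j\le\kappa_{P_\gamma}(z_j)\le\kappa_{R_\gamma}(z_j)+\eps\sqrt\gamma
\quad\text{and}\quad
\kappa_{R_\gamma}(z_j)+m-j\le\kappa_{R_\gamma}(z_m).
\]
So $m\le\kappa_{R_\gamma}(z_m)+\eps\sqrt\gamma$, which proves \eqref{eq:prune}.

Next we count the discarded points. Those outside $D$ belong to $\tau_\gamma\setminus R_\gamma$. There are $o(\gamma)$ of them, by (a) for $R_\gamma$ and $A=Q\setminus D$. The number of those in $D$ is at most
\[
\frac1\eps\sum_{z\in\tau_\gamma\cap D}(f_\gamma-g_\gamma)_+(z)
=\frac\gamma\eps\int_D(f_\gamma-g_\gamma)_+\,\rho+o(\gamma),
\]
by Lemma~\ref{lm:GC} applied to $\max\{f_\gamma,g_\gamma\}$ and $g_\gamma$. The integral tends to zero, because $f_\gamma$ and $g_\gamma$ are bounded and both tend to $U$ in $L^1(D)$.

Now let $\eps$ tend to zero so slowly that the number of discarded points is still $o(\gamma)$. Then \eqref{eq:prune} gives $\|(\kappa_{P'_\gamma}/\sqrt\gamma-U)_+\|\to0$. The sets $P'_\gamma$ are nearly maximal, so (b) gives the matching lower bound.
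\end{proof}

\section{Uniform convergence}\label{sec:unif}

The idea is that a limit $w$ of the height functions satisfies $w_xw_y\le\rho$ in the viscosity sense, whereas $U_xU_y\ge\rho$ wherever $w$ and $U$ differ.

\begin{proof}[Proof of Theorem~\ref{th:unif}]
Extend $\rho$ continuously to $\overline\Omega$ and by zero to the rest of the plane. The extension $\bar\rho$ is upper semicontinuous. Let $B$ be a closed rectangle with sides parallel to the axes, and let $\eps>0$. Comparison with a homogeneous Poisson process and \cite{VK} show that a.a.s.
\begin{equation}\label{eq:box}
\LIS(\tau_\gamma\cap B)/\sqrt\gamma\le2\sqrt{|B|\max\nolimits_B\bar\rho}+\eps .
\end{equation}

Put all the processes on one probability space. It suffices to show that every sequence $\gamma\to\infty$ has a subsequence along which the claimed convergence is almost sure. Choose the subsequence so that, almost surely, the limits in Theorem~\ref{th:main}(b),(c) hold, and \eqref{eq:box} holds eventually for each rational $B$ and $\eps$. It then holds eventually for each $B$ and $\eps$. Fix such an outcome. The rest of the proof is deterministic.

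\smallskip
\emph{Step 1: compactness.} From $(x,y)$ to $(x',y)$, the function $\kappa_{P_\gamma}$ increases by at most $\LIS(\tau_\gamma\cap([x,x']\times[0,1]))$, and the same holds vertically. By \eqref{eq:box} and monotonicity, every subsequence has a further subsequence along which $\kappa_{P_\gamma}/\sqrt\gamma$ converges uniformly on $\R^2$. The limit $w$ is nondecreasing in both variables, is H\"older continuous with exponent $1/2$, and vanishes outside the open positive quadrant.

The same argument for $P'_\gamma$ shows that $U$ has a version on $\R^2$ with these properties. By Theorem~\ref{th:main}(b), $w\ge U$ on $Q$, and $w=U$ almost everywhere on $D$. It remains to prove that $w\le U$.

\smallskip
\emph{Step 2: a local inequality.} Suppose that $\xi,\eta>0$ and that
\[
w(z')\le w(z)+(\xi,\eta)\cdot(z'-z)+o(|z'-z|)\quad\text{as }z'\to z .
\]
We claim that
\begin{equation}\label{eq:sub}
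\xi\eta\le\bar\rho(z).
\end{equation}
Fix a small $h>0$. Take a longest increasing subset of $P_\gamma$ to the south-west of $z$, and draw a monotone path through it, from far in the south-west to $z$. The path crosses the segment
\[
\Sigma=\{z'\le z:\ (\xi,\eta)\cdot(z-z')=h\}
\]
at a point $z'_\gamma$. Writing $[z',z]$ for the rectangle with corners $z'$ and $z$, we get
\[
\kappa_{P_\gamma}(z)\le\kappa_{P_\gamma}(z'_\gamma)+\LIS(\tau_\gamma\cap[z'_\gamma,z]).
\]
Pass to a subsequence along which $z'_\gamma\to z'\in\Sigma$, and apply \eqref{eq:box} to rectangles slightly larger than $[z',z]$. The area of $[z',z]$ is at most $h^2/(4\xi\eta)$. So, as $h\to0$,
\[
w(z)\le w(z')+h\sqrt{\frac{\bar\rho(z)+o(1)}{\xi\eta}}
\le w(z)-h+h\sqrt{\frac{\bar\rho(z)}{\xi\eta}}+o(h).
\]
This proves \eqref{eq:sub}.

\smallskip
\emph{Step 3: comparison.} Suppose that $w>U$ somewhere. For small $\eps>0$, the function $w-U-\eps(x+y)$ has a positive maximum over the closed positive quadrant, attained at an interior point $\hat z$. Near $\hat z$ we have $w>U$. Hence $D$ has measure zero near $\hat z$, and $U_xU_y\ge\rho$ almost everywhere there.

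Since $\Omega$ has Lipschitz boundary, there are a vector $e$ and a $c>0$ with the following property. For all small $\delta$ and all $z\in\overline\Omega$ near $\hat z$, the disc with centre $z+\delta e$ and radius $c\delta$ lies in $\Omega$. Let $\varphi$ be a smooth probability density supported in the unit disc, and put
\[
g^\delta(z)=\int U(z+\delta e+c\delta\zeta)\,\varphi(\zeta)\,d\zeta .
\]
Then $g^\delta$ is smooth and nondecreasing in both variables, and $g^\delta\to U$ uniformly. The distributional derivatives of $U$ dominate its pointwise derivatives. By the Cauchy--Schwarz inequality, $\sqrt{g^\delta_xg^\delta_y}$ is therefore at least the corresponding average of $\sqrt{U_xU_y}$. The uniform continuity of $\rho$ on $\Omega$ now gives
\begin{equation}\label{eq:super}
\sqrt{g^\delta_xg^\delta_y}\ge\sqrt{\bar\rho}-o(1)\quad\text{as }\delta\to0,
\end{equation}
uniformly near $\hat z$. Outside $\overline\Omega$ this inequality is trivial.

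Let $z_\delta$ maximize $w-g^\delta-\eps(x+y)-|z-\hat z|^2$ on a small closed disc around $\hat z$. Then $z_\delta\to\hat z$. For small $\delta$, Step 2 applies at $z_\delta$ with some $\xi\ge g^\delta_x+\eps/2$ and $\eta\ge g^\delta_y+\eps/2$. Thus
\[
\sqrt{\bar\rho(z_\delta)}\ge\sqrt{\xi\eta}\ge\sqrt{g^\delta_x(z_\delta)\,g^\delta_y(z_\delta)}+\eps/2,
\]
which contradicts \eqref{eq:super}.
\end{proof}

\section{Regularity of the limit shape}\label{sec:shape}

\begin{proof}[Proof of Theorem~\ref{th:shape}]
If $u\in\M_{r_0}$ and $w\in\M_{r_1}$, then $(1-t)u+tw\in\U_{(1-t)r_0+tr_1}$. So \eqref{eq:E}, \eqref{eq:cvx} and Minkowski's inequality show that $\sqrt E$ is convex. For the same reason, $\sqrt{\check E}$ is convex.

Suppose that $F$ has one-sided derivatives $s_1<s_2$ at some $r>0$. By Lemma~\ref{lm:dual}, $\check E(s)=F(r)-rs$ for $s_1<s<s_2$. The square root of this function is strictly concave, which is a contradiction. Hence $F$ is continuously differentiable on $(0,\infty)$, and so is $\check F$.

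Consider the values $r>0$ with $S(r)>0$. By Lemma~\ref{lm:dual}, $\check E(S(r))=H(r)$ and $\check E'(S(r))=-r$. In particular, $H(r)>0$. We have
\[
\frac{S(r)}{\sqrt{E(r)}}=-2\bigl(\sqrt E\bigr)'(r),\qquad
\frac r{\sqrt{H(r)}}=-2\bigl(\sqrt{\check E}\bigr)'(S(r)).
\]
By convexity, and since $S$ is nonincreasing, both $S^2/E$ and $H/r^2$ are nonincreasing in $r$. For $r_1<r_2$ in this range, the concavity of $F$ and the monotonicity of $H/r^2$ give
\[
r_1\bigl(S(r_1)-S(r_2)\bigr)\le H(r_2)-H(r_1)\le\frac{H(r_1)}{r_1^2}\,(r_2^2-r_1^2).
\]
Since $H\le N$ and $S$ is continuous, $S$ is locally Lipschitz on $(0,\infty)$. Letting $r_2\to r_1$ gives the upper bound in \eqref{eq:slope}. The lower bound is the inequality $(S^2/E)'\le0$.

By (S2), the column lengths now converge at every $r>0$. They are monotone in $r$, and $S$ is continuous and vanishes at infinity. So the convergence is uniform on $[\delta,\infty)$.

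Finally, assume the hypotheses of Theorem~\ref{th:unif}, and take $r$ large. By \eqref{eq:box}, $\tau_\gamma$ itself is a.a.s.\ $k$-decreasing. Hence $E(r)=0$ and $\LIS(\tau_\gamma)/\sqrt\gamma\to\sup U$. Since $U$ is the least function with zero deficit, $\sup U=\min\{t:E(t)=0\}$. Applied to $\check\rho$, this gives
\[
\lambda_1/\sqrt\gamma\to\min\{s:\check E(s)=0\}=S(0+),
\]
where the equality comes from Lemma~\ref{lm:dual}. The convergence is therefore uniform on $(0,\infty)$.
\end{proof}

\begin{rem}
Sj\"ostrand asks when a maximizer satisfies the system of differential equations in \cite[Theorem 5.5]{Sj}. Whenever $r>0$ and $s=S(r)>0$, every $u\in\M_r$ does. Let $v$ be the mirror image of a maximizer for $\check\rho$ in $\U_s$. Proposition~\ref{pr:phi} shows that his dual functional has the value $F^*_\rho(v)=-\check E(s)$, so Lemma~\ref{lm:dual} gives $F_\rho(u)+F^*_\rho(v)=rs$. The proof of his theorem shows that this equality is equivalent to the system.
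\end{rem}

\section{Counterexamples}\label{sec:ex}

\subsection{Networks of triangles}
By (S5) and Proposition~\ref{pr:phi}, for any $a,b>0$ the density $a^2/2$ on $\Omega_{b/a}$ has
\begin{equation}\label{eq:block}
E(r)=\frac b{2a}(a-r)_+^2,\qquad S(r)=b\,(1-r/a)_+ .
\end{equation}
We call this density the \emph{block} $T(a,b)$. Translations and dilations that preserve its mass do not change $E$. Multiplying any density by $t^2$ changes $S(r)$ into $tS(r/t)$.

\begin{lemma}\label{lm:network}
Let $\rho_1,\dots,\rho_n$ be densities with functions $E_1,\dots,E_n$. Suppose they are supported in axis-parallel rectangles that have disjoint projections on both axes and are arranged, from left to right, in the pattern of a permutation $\pi$. Then their sum has
\[
E(r)=\min\sum_iE_i(r_i),
\]
where the minimum is over all $r_i\ge0$ such that $\sum_{i\in C}r_i\le r$ for every set $C$ of positions on which $\pi$ increases. In particular, limit shapes add if $\pi$ is decreasing.
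\end{lemma}

\begin{proof}
If $P_i$ is the part of $P$ in the $i$th rectangle, then $\LIS(P)=\max_C\sum_{i\in C}\LIS(P_i)$. So $\Lambda_k$ is the maximum of $\sum_i\Lambda_{k_i}^{(i)}$ over all integers $k_i\ge0$ with $\sum_{i\in C}k_i\le k$ for every $C$, where $\Lambda^{(i)}$ refers to the $i$th rectangle. Divide by $\gamma$ and apply (S2) locally uniformly.
\end{proof}

Take $\pi=2413$. Put $T(a,b)$ in the second and third positions, and $T(a',b')$ in the first and fourth. The constraints are
\[
r_1+r_2\le r,\qquad r_3+r_4\le r,\qquad r_1+r_4\le r .
\]
By symmetry and convexity we may take $r_1=r_4=\eta$, and then $r_2=r_3=r-\eta$. Thus
\begin{equation}\label{eq:bridge}
E(r)=\min_{0\le\eta\le r/2}\Bigl[\frac ba\,(a-r+\eta)_+^2+\frac{b'}{a'}\,(a'-\eta)_+^2\Bigr].
\end{equation}
Convexity of $S$ can fail because the constraint $\eta\le r/2$ can become active as $r$ grows.

\begin{proof}[Proof of Theorem~\ref{th:nonconvex}]
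(a) Take $(a,b)=(6,12)$ and $(a',b')=(12,6)$. All four blocks have mass $36$ and side ratio $2:1$, so they can be made congruent, with the same constant density. The minimum in \eqref{eq:bridge} is attained at $\eta=0$ for $r\le3$, at $\eta=(4r-12)/5$ for $3\le r\le8$, and at $\eta=r/2$ for $r\ge8$. Hence
\[
E(r)=\begin{cases}
2(6-r)^2+72,&0\le r\le3,\\
\frac25(18-r)^2,&3\le r\le8,\\
\frac12(12-r)_+^2+\frac18(24-r)_+^2,&r\ge8 .
\end{cases}
\]
So $S=-E'$ is the stated polygonal line. Its slopes are $-4$, $-\frac45$, $-\frac54$ and $-\frac14$, so it is not convex.

\smallskip
(b) By \eqref{eq:E}, any two densities satisfy
\begin{equation}\label{eq:stab}
\Bigl|\sqrt{E_\rho(r)}-\sqrt{E_{\rho'}(r)}\Bigr|\le\bigl\|\sqrt\rho-\sqrt{\rho'}\bigr\|_{L^2}\le\|\rho-\rho'\|^{1/2}.
\end{equation}
Pointwise convergence of differentiable convex functions to a differentiable limit implies convergence of the derivatives. So limit shapes converge pointwise when densities converge in $L^1$, and convexity of $S$ is a closed condition.

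Any density can be approximated by one that is supported in $(\delta,1-\delta)^2$ for some $\delta>0$. Let $S$ be the shape of the latter, and choose a small $t$ such that $S$ is differentiable at $8t$. Add $t^2$ times the example from (a), placed in $(0,\delta)\times(1-\delta,1)$. This adds mass $144t^2$. By Lemma~\ref{lm:network}, the new shape has a concave corner at $8t$.

\smallskip
(c) By translating and scaling, we may assume that the interval is $[1,2]$. For $1\le p<q\le2$ and small $\eps>0$, use \eqref{eq:bridge} with
\[
a=b=\frac q2,\qquad b'=\frac{q-(1-\eps)p}2,\qquad a'=\frac{b'}\eps>2 .
\]
For $1\le r\le2$, the unconstrained minimizer is
\[
\eta=\frac{r-(1-\eps)p/2}{1+\eps}>0,
\]
and it is at most $r/2$ exactly when $r\le p$. Therefore
\[
E(r)=\begin{cases}
\frac\eps{1+\eps}\,(a+a'-r)^2,&1\le r\le p,\\
\frac14(q-r)_+^2+\eps\,(a'-r/2)^2,&p\le r\le2 .
\end{cases}
\]
So $-S'$ equals $2\eps/(1+\eps)$ on $(1,p)$, equals $(1+\eps)/2$ on $(p,q)$, and equals $\eps/2$ on $(q,2)$. Multiplying $b$ and $b'$ by a positive constant multiplies $S$ by that constant.

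Let $J_1,\dots,J_m$ be the intervals on which $g$ is linear, and let $S_j$ be the shape just constructed with $[p,q]=J_j$. Each $-S_j'$ is constant on each $J_i$, and the matrix of these constants tends to half the identity as $\eps\to0$. The slopes of $g$ are negative. So for small $\eps$ there are positive $c_j$ with $\sum_jc_jS_j'=g'$ on every $J_i$. By Lemma~\ref{lm:network}, $\sum_jc_jS_j$ is a limit shape, and on $[1,2]$ it differs from $g$ by a constant.
\end{proof}

\subsection{A density without a limit surface}
The construction uses fine stripes, which the sample sees as a constant density until $\gamma$ is very large.

\begin{proof}[Proof of Proposition~\ref{pr:wild}]
Write $t=x+y$ and $q=y-x$, and let $\theta=1/100$. We shall choose numbers $0<\eps_j\le w_j$ with $w_1=1/100$ and $w_{j+1}\le w_j/4$. Put
\[
R_j=\{0.1<t<0.9,\ 2w_j<q<3w_j\},\qquad G_j=\bigcup_{i\in\mathbb Z}\bigl(i\eps_j,(i+\theta)\eps_j\bigr).
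\]
Let $A_j=R_j\cap\{t\in G_j\}$ and $\Omega=\bigcup_jA_j$. Then $\Omega\subset(0,\frac12)^2$.

First consider the density $1$ on $A_1\cup\dots\cup A_j$. This set is a finite union of rectangles with disjoint closures, so Theorem~\ref{th:unif} applies. Let $\chi_i$ be the trapezoidal function that equals $1$ on $[2w_i,3w_i]$ and vanishes outside $(w_i,4w_i)$. Let $h_i(t)=|G_i\cap[0,t]|-\theta t$, so that $0\le h_i\le\theta\eps_i$. Put
\[
u=2\theta t+\sum_{i\le j}\chi_i(q)h_i(t).
\]
At most one term of the sum is nonzero at any point. Since $h_i'\ge-\theta$ and $|\chi_i'h_i|\le\theta$, we have $u_x,u_y\ge0$ almost everywhere. On each $A_i$ we have $u_x=u_y=1+\theta$. Thus $u$ has zero deficit, and $0\le u\le0.05$ on $Q$. It follows that $U\le0.05$ for $r=2$. By \eqref{eq:box}, the whole sample is a.a.s.\ $\lfloor2\sqrt\gamma\rfloor$-decreasing. Theorem~\ref{th:unif} now gives
\begin{equation}\label{eq:short}
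\LIS\bigl(\sigma_\gamma\cap(A_1\cup\dots\cup A_j)\bigr)\le0.06\sqrt\gamma\quad\text{a.a.s.}
\end{equation}

Now we choose the parameters inductively, given $w_j$. The constant density $\theta$ on $R_j$ is a block with $a=0.8\sqrt\theta=0.08$. By \eqref{eq:block} and (S2), there is a $\gamma_j\ge j$ such that a Poisson process of intensity $\gamma_j\theta$ on $R_j$ has $\LIS\ge0.07\sqrt{\gamma_j}$ with probability greater than $1-1/j$.

As $\eps_j\to0$, the Poisson process of intensity $\gamma_j$ on $A_j$ converges in law to that process. The function $\LIS$ is locally constant at configurations with no repeated coordinate. So we can choose $\eps_j$ such that the same probability bound holds on $A_j$. Next choose $\gamma'_j\ge j$ such that the inequality in \eqref{eq:short} holds at $\gamma'_j$ with probability greater than $1-1/j$. Finally choose $w_{j+1}\le1/(j\gamma'_j)$. Then the expected number of points of $\sigma_{\gamma'_j}$ in $\bigcup_{i>j}A_i$ is at most $1/j$.

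For $r=2$ we a.a.s.\ have $P_\gamma=\sigma_\gamma$, because $\rho\le1$ and $\Omega\subset(0,\frac12)^2$. On $(\frac12,1)^2$ the function $\kappa_{P_\gamma}/\sqrt\gamma$ then equals $\LIS(\sigma_\gamma)/\sqrt\gamma$. This is a.a.s.\ at least $0.07$ along $\gamma_j$, and a.a.s.\ at most $0.06$ along $\gamma'_j$.
\end{proof}

\section{The uniform case}\label{sec:square}

Let $\rho=1$ and $0<r<2$, and translate $Q$ to $(-\frac12,\frac12)^2$. Define $\alpha\in(0,\pi)$ and $\phi,\psi\in(-\frac\pi2,\frac\pi2)$ by
\[
r=\tfrac2\pi(\sin\alpha-\alpha\cos\alpha),\quad
x=\tfrac1\pi\bigl(\phi+\tfrac12\sin2\phi\bigr),\quad
y=\tfrac1\pi\bigl(\psi+\tfrac12\sin2\psi\bigr).
\]
Let $\vartheta$ be $\psi+\phi$ truncated to $[-\alpha,\alpha]$, and put
\[
u=\tfrac r2+\tfrac1\pi(\sin\vartheta-\vartheta\cos\alpha).
\]
Given Proposition~\ref{pr:phi}, Theorem 13.1 of \cite{Sj} says that $u\in\M_r$, and that every maximizer equals $u$ where $|\psi-\phi|\le\pi-\alpha$. Its proof shows that $u_xu_y\ge1$ in the two remaining corners. We now find the limit surface in these corners. By the symmetry in $x$ and $y$, it suffices to treat $C=\{\psi-\phi>\pi-\alpha\}$.

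\begin{prop}
For $z=(x,y)\in C$, there is a unique point $z_0=(x_0,y_0)\le z$ on the curve $\Gamma=\{\psi-\phi=\pi-\alpha\}$ whose tangent passes through $z$. The uniform limit of $\kappa_{P_\gamma}/\sqrt\gamma$ at $z$ is
\[
U(z)=u(z_0)+2\sqrt{(x-x_0)(y-y_0)} .
\]
\end{prop}

\begin{proof}
On $\Gamma$, the quantity $m=\cos\psi/\cos\phi=-\cos\alpha-\sin\alpha\tan\phi$ decreases from $\infty$ to $0$. Differentiation gives $dy/dx=m^2$ and $\nabla u=(m,1/m)$ there. So $\Gamma$ is a strictly concave increasing graph, with a vertical tangent at its left end, and $C$ lies above it. Hence $z_0$ exists, is unique, depends smoothly on $z$, and tends to $z$ as $z$ approaches $\Gamma$.

Let $\tilde u$ be given by the stated formula in $C$, by symmetry in the opposite corner, and by $u$ elsewhere. In $C$,
\[
\tilde u(z)=u(z_0)+m(x-x_0)+(y-y_0)/m,\qquad m=m(z_0).
\]
The derivative of the right-hand side as $z_0$ moves along $\Gamma$ vanishes, because $y-y_0=m^2(x-x_0)$. So $\nabla\tilde u=(m,1/m)$. Thus $\tilde u$ is continuous, nonnegative and nondecreasing in both variables, and has the same deficit as $u$.

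The function $U$ is continuous and satisfies $U_xU_y\ge1$ almost everywhere in $C$. By the inequality of arithmetic and geometric means, it increases by at least $2\sqrt{e_1e_2}$ along almost every segment in $C$ with a given displacement $(e_1,e_2)\ge0$. By continuity this holds for the segment from $z_0$ to $z$. Hence $\tilde u\le U\le r$. So $\tilde u\in\M_r$, and $\tilde u=U$ by minimality.
\end{proof}

\section{Future research}\label{sec:future}

We have not characterized the limit shapes completely. Theorem~\ref{th:shape} shows that they are locally bi-Lipschitz away from the axes, while Theorem~\ref{th:nonconvex}(c) realizes only polygonal arcs. Is every decreasing bi-Lipschitz arc a translate of a piece of a limit shape? Which curves occur globally?

Convexity holds for product densities by \cite{LS,VK}, and for blocks arranged in a decreasing pattern. It would be interesting to find a natural condition on $\rho$ that implies it. Finally, our proof of Theorem~\ref{th:unif} uses compactness and gives no rate of convergence.

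\end{document}
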